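\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title{\textbf{Anomalous Dissipation in the Passive Vector Equation\\ with Steady Planar Drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
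\maketitle

\begin{abstract}
Let a divergence-free field $u$ be carried by an incompressible drift $U$, with pressure and viscosity $\nu$, between two sliding walls. For $U=u$ this is the Navier--Stokes Couette problem, whose dissipation rate is bounded uniformly in $\nu$. Kumar found drifts which dissipate at rate $(\log\nu^{-1})^{-2}$ and force $u$ to dissipate at least at that rate. We remove the logarithm. There are bounded steady planar drifts for which the dissipation rates of $U$ and $u$ stay between two positive constants as $\nu\to0$, and agree to any prescribed relative accuracy. We also determine, up to a constant factor, the largest transport of momentum at given enstrophy.

The drift is a branching flow. For a passive scalar, steady planar branching is conjectured never to reach the optimal scaling. We reach it by tilting the branches, which turns the pressure into a source term, and by solving the resulting equation with the cardioid solution of the Hele-Shaw problem.
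\end{abstract}

\section{Introduction}\label{sec:intro}

We study the dissipation of energy by the \emph{passive vector equation} in a channel with sliding walls:
\begin{equation}\label{PV}
\begin{cases}
\partial_t u+U\cdot\nabla u+\nabla p=\nu\Delta u,\\
\dv u=0,\\
u|_{z=0}=-\tfrac12\e_1,\qquad u|_{z=1}=\tfrac12\e_1 .
\end{cases}\tag{PV}
\end{equation}
The domain is $\Omega=\T_L\times(0,1)$, with coordinates $(x,z)$, where $\T_L=\R/L\mathbb Z$ and $L\ge1$. The \emph{drift} $U$ is a given smooth divergence-free field on $[0,\infty)\times\ol\Omega$, tangent to the walls. We write $\av{\cdot}$ for the average over $\Omega$, set $\|w\|^2=\av{|w|^2}$, and define the \emph{dissipation rate}
\begin{equation}
\D(w):=\limsup_{T\to\infty}\frac{\nu}{T}\int_0^T\|\nabla w(t)\|^2\,dt .
\end{equation}
The problem is linear, and each divergence-free datum in $L^2$ tangent to the walls gives a unique solution in the energy class. By the energy identity, the difference of two solutions decays exponentially in $L^2$ and has $\D=0$. Hence $\D(u)$ and $\D(u-U)$ do not depend on the datum.

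\bigskip

When $U=u$, equation \eqref{PV} describes plane Couette flow at Reynolds number $1/\nu$. Doering and Constantin \cite{DC92,DC94} proved that in this case
\begin{equation}\label{eq:DC}
\D(u)\le C\qquad\text{for }\nu\le1 .
\end{equation}
One speaks of \emph{anomalous dissipation} if $\D(u)$ also stays away from zero as $\nu\to0$. In other settings this phenomenon has been established for passive scalars \cite{DEIJ,AV,BSW} and for the forced Navier--Stokes equations \cite{BDL}; see also the recent preprint \cite{BD26} on a boundary-driven fluid.

\bigskip

The passive vector equation lies between the scalar and the nonlinear problems. It keeps the pressure and the energy balance of the Navier--Stokes equations, but it has no maximum principle and no Lagrangian representation. Kumar \cite{Kum24} proposed to use it as a test: one asks $U$ and $u$ to share the characteristic under study, instead of being equal. This program is pursued by Kumar and Weber \cite{KW26}. For dissipation in the Couette configuration, the best result known to us is that of \cite{Kum24}, which gives drifts with
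\begin{equation}\label{eq:Kumar}
\D(U)\sim(\log\nu^{-1})^{-2},\qquad \D(u)\gtrsim(\log\nu^{-1})^{-2}.
\end{equation}

\bigskip

This leaves open whether a drift obeying the bound \eqref{eq:DC} can cause anomalous dissipation. We show that it can, even if it is steady and planar.

\begin{theorem}\label{thm:main}
There are universal constants $\eps_0,C>0$ with the following property. Whenever $0<12\nu\le\eps\le\eps_0$, there is a time-independent drift $U$, with $|U|\le\frac12$ and with the boundary values in \eqref{PV}, such that every solution of \eqref{PV} satisfies
\begin{equation}\label{eq:main}
|\D(U)-\eps|+|\D(u)-\eps|+\D(u-U)\le C\eps^{3/2}.
\end{equation}
In particular, for a fixed small $\eps$, both $\D(U)$ and $\D(u)$ lie in $[\eps/2,2\eps]$ for all $\nu\le\eps/12$.
\end{theorem}

The same construction solves the underlying optimization problem.

\begin{theorem}\label{thm:opt}
For $\nu,E>0$, let $\D_{\max}(\nu,E)$ be the supremum of $\D(u)$ over all drifts with $\D(U)\le E$. There is a universal constant $c>0$ such that
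\begin{equation}\label{eq:opt}
c\,(\nu+E^{1/3})\le\D_{\max}(\nu,E)\le6\nu+4E^{1/3}.
\end{equation}
The lower bound is achieved by a time-independent drift compactly supported in $\Omega$.
\end{theorem}

It also applies to flows driven by a pressure gradient.

\begin{theorem}\label{thm:channel}
Let $0<12\nu\le\eps\le\eps_0$. Add the force $2\eps\e_1$ to the right-hand side of the first equation in \eqref{PV}, and replace the boundary values by zero. There is a drift of the form $U(x-Vt,z)$, with $|U|\le2$ and vanishing on the walls, for which \eqref{eq:main} holds and
$\lim_{t\to\infty}\av{u_1}=\frac12+O(\eps^{1/2})$.
\end{theorem}

\begin{remark}[Sharpness of Theorem \ref{thm:main}]
If $\nu\le1$ and $\D(U)\le2\D(u)<\infty$, the upper bound in \eqref{eq:opt} gives $\D(u)\le C$. So a rate independent of $\nu$ is the largest one that $U$ and $u$ can share. Similarly, the friction coefficient in Theorem \ref{thm:channel} is of order $\eps$ for all small $\nu$, and so scales like the bound of \cite{CD95}.
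\end{remark}

\begin{remark}[Higher dimensions]
A planar solution is also a solution in $\T_L^{d-1}\times(0,1)$, and the proof of the upper bound does not use the dimension. The three theorems therefore hold for every $d\ge2$.
\end{remark}

\begin{remark}[What is not proved]
As in \eqref{eq:Kumar}, the drift depends on $\nu$. Estimate \eqref{eq:main} makes $U$ an approximate fixed point of the map $U\mapsto u$, with relative error $O(\eps^{1/4})$ in $\dot H^1$, uniformly in $\nu$. This is because $U$ and $u$ have almost the same boundary layers, which carry most of the dissipation. We do not claim that their interior fluctuations are close, and we do not construct solutions of the Navier--Stokes equations.
\end{remark}

We next recall the two methods that give upper and lower bounds in problems of this kind.

\subsection{The background method}

Upper bounds on turbulent dissipation go back to the variational theory of Howard and Busse \cite{Bus70}. The background method \cite{DC92,DC94,CD95} obtains them by subtracting from $u$ a shear profile with thin boundary layers and estimating the energy of the remainder. Optimizing the profile improves the constant in \eqref{eq:DC} but not its scaling \cite{PK03}. The method applies to \eqref{PV} without change, and it yields the upper bound in \eqref{eq:opt}. The new part of Theorem \ref{thm:opt} is the lower bound.

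\subsection{Branching flows and wall-to-wall transport}

The scalar analogue of Theorem \ref{thm:opt} is the wall-to-wall problem of \cite{HCD}, which asks for the largest heat flux $\mathrm{Nu}$ among flows of enstrophy $\mathrm{Pe}^2$. One has $\mathrm{Nu}\lesssim\mathrm{Pe}^{2/3}$. Tobasco and Doering \cite{TD17,DT19} built steady planar flows with $\mathrm{Nu}\gtrsim\mathrm{Pe}^{2/3}(\log\mathrm{Pe})^{-4/3}$. Their flows consist of rolls that branch towards the walls, an idea due to Busse \cite{Bus69}.

\bigskip

Kumar \cite{Kum22} removed the logarithm in three dimensions by means of branching pipes. He traced the planar loss to a topological obstruction: streamlines have to fold back at each branching. He conjectured that steady planar flows obey $\mathrm{Nu}=o(\mathrm{Pe}^{2/3})$. With $\mathrm{Nu}=\D(u)/\nu$ and $\mathrm{Pe}^2=E/\nu^3$, Theorem \ref{thm:opt} reads $\mathrm{Nu}\asymp1+\mathrm{Pe}^{2/3}$. Thus the analogue of this conjecture for momentum is false.

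\subsection{Our approach}

As in \cite{DT19,Kum22,Kum24}, we do not solve the viscous equation. We estimate its solution by duality, using a test field $\xi$ that almost solves the inviscid one, and both $U$ and $\xi$ are made of rescaled copies of one building block. The logarithm comes from the error made at each branching. Two ideas reduce this error from first to second order in the aspect ratio of the branches.

\begin{enumerate}[label=(\arabic*)]
\item \emph{Tilting the branches.} In a slender flow, the component $\phi$ of $\xi$ along the streamlines behaves like a scalar, except that it feels the mean vertical pressure gradient. This gradient acts as a source depending only on $z$. The source changes the flux of $\phi$, but we can keep the shear stress constant by letting the inclination of the branches vary with $z$.

\item \emph{Branching through a cusp.} Transport with such a source is described by a closed plane curve that sweeps area at a rate independent of its parameter. This is the relation that appears in the Polubarinova--Galin equation for Hele-Shaw flow \cite{Gal,Pol,GV}. Its classical cardioid solution, continued past the cusp, develops an inner loop. We use it to deform a circle into a doubly covered curve, which halves the wavelength of the flow.
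\end{enumerate}

\subsection{Motivation from wall turbulence}

The Prandtl--von K\'arm\'an law predicts that turbulent flow over a smooth wall dissipates at rate $(\log\nu^{-1})^{-2}$. As observed in \cite{Kum24}, this is exactly the rate in \eqref{eq:Kumar}. One might therefore hope to prove a logarithmic improvement of \eqref{eq:DC} from the linear equation \eqref{PV} alone. Theorem \ref{thm:main} excludes this. The linear equation, the boundary conditions, a bound on the speed of the drift, and closeness of $U$ and $u$ in $\dot H^1$ up to a fixed relative error do not together force the dissipation to vanish.

\subsection{Structure of the paper}

Section \ref{sec:single} proves the duality estimate and illustrates it on a flow with a single scale. Section \ref{sec:outline} states the main construction and explains its scaling. The drift and the test field are built in Sections \ref{sec:W} and \ref{sec:xi}, and the theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:block}, which is independent of the others, contains the building block.

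\section{Dissipation by a single wave}\label{sec:single}

The letter $C$ denotes universal constants. We write $\ol g(z)$ for the average of $g$ in $x$, and a prime for the derivative of a function of one variable. If $\ol g=0$, then $\partial_x^{-1}g$ is the primitive of $g$ in $x$ with zero average. This operator commutes with $\partial_z$. If moreover $g(\cdot,z)$ has period $P$, then
\begin{equation}\label{eq:prim}
|\partial_x^{-1}g(\cdot,z)|\le P\sup|g(\cdot,z)| .
\end{equation}
We fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac13]$ and $\chi=1$ on $[\frac23,\infty)$. Given parameters $0\le h\le\frac14$ and $0<\delta\le\frac1{24}$, we set
\begin{equation}
\rho(z):=\min\{z,1-z\}-h,\qquad\chi_\delta(z):=\chi(\rho(z)/\delta),
\end{equation}
and call $\{\rho>0\}$ the \emph{core} of the channel.

\subsection{The duality estimate}

Let $\V$ be the space of divergence-free fields in $H^1(\Omega;\R^2)$ that vanish on the walls. Let $b$ be a time-independent drift and $g\in L^2(0,1)$. The operator $b\cdot\nabla$ is antisymmetric on $\V$, so the Lax--Milgram lemma gives a unique $v\in\V$ with
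\begin{equation}\label{eq:weak}
\av{(b\cdot\nabla v)\cdot w}+\nu\av{\nabla v:\nabla w}=\av{g\,\partial_zw_1}\qquad\text{for all }w\in\V .
\end{equation}
Taking $w=v$ gives
\begin{equation}\label{eq:energy}
\D(v)=\nu\|\nabla v\|^2=\av{g\,\partial_zv_1}.
\end{equation}
The next lemma is an elementary form of the variational principles in \cite{AM,FP,DT19}; see \cite{Kum24} for the vector setting.

\begin{lemma}\label{lem:dual}
Let $\xi\in\V$ be smooth with $\ol{\xi_1}=0$, and suppose that
\[
b\cdot\nabla\xi+\nabla q=\Sigma'\e_1+\partial_xr
\]
for smooth functions $q(x,z)$, $\Sigma(z)$ and a smooth vector field $r$. Then
\[
\nu\|\nabla v\|\le\|g-\Sigma\|+\|r\|+\nu\|\nabla\xi\| .
\]
\end{lemma}

\begin{proof}
Take $w=\xi$ in \eqref{eq:weak}. The right-hand side vanishes because $\ol{\xi_1}=0$. Also
\[
\av{(b\cdot\nabla v)\cdot\xi}=-\av{v\cdot(b\cdot\nabla\xi)}=\av{\Sigma\,\partial_zv_1}+\av{r\cdot\partial_xv}.
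\]
Subtracting the resulting identity from \eqref{eq:energy}, we obtain
\[
\nu\|\nabla v\|^2=\av{(g-\Sigma)\partial_zv_1}-\av{r\cdot\partial_xv}-\nu\av{\nabla v:\nabla\xi},
\]
and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{An oblique wave}\label{subsec:wave}

The following example is not used in the proofs. Choose $k\in\frac{2\pi}L\N$ with $1\le k\delta\le2$, and let
\[
W=\xi=\sqrt2\,(\partial_z,-\partial_x)\big(k^{-1}\chi_\delta\cos k(x-z)\big).
\]
For $\rho\ge\delta$ this is a shear flow in the direction $(1,1)$, so $W\cdot\nabla\xi=0$ there. It carries the shear stress $\ol{W_2\xi_1}=\chi_\delta^2$. In the two layers $0<\rho<\delta$, the field $W\cdot\nabla\xi$ has size $1/\delta$ and period at most $2\pi\delta$. With $q=-\ol{W_2\xi_2}$ we therefore have
\begin{equation}\label{eq:single}
W\cdot\nabla\xi+\nabla q=(\chi_\delta^2)'\e_1+\partial_xr,\qquad\|r\|^2\le C\delta,\qquad\|\nabla W\|^2+\|\nabla\xi\|^2\le C\delta^{-2}.
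\end{equation}
For $b=aW$ and $g=\kappa\chi_\delta^2$, Lemma \ref{lem:dual} with the test field $\kappa\xi/a$ gives
\[
\D(v)\le C\kappa^2\Big(\frac\delta\nu+\frac{\nu}{a^2\delta^2}\Big),\qquad\D(aW)\le\frac{C\nu a^2}{\delta^2}.
\]
In Section \ref{sec:proofs}, $\kappa$ will be the dissipation rate of $u$ to leading order, and both quantities must be small compared with $\kappa$. With these bounds that requires $\kappa\delta\ll\nu\ll\delta^2$, so this wave only reaches $\kappa\ll\nu^{1/2}$.

\section{Dissipation independent of the viscosity}\label{sec:outline}

The single wave is wasteful because it keeps the scale $\delta$ throughout the core. Our main construction replaces $\delta^{-2}$ by $\delta^{-1}$ in \eqref{eq:single} at no cost in the error.

\begin{proposition}\label{prop:key}
Let $0\le h\le\frac14$ and $0<\delta\le\frac1{24}$, and let $\sigma$ be an affine function with $|\sigma|\le1$ on $[0,1]$. There are smooth vector fields $W,\xi,r$ and a smooth function $q$, all compactly supported in the core, such that $\dv W=\dv\xi=0$, $\ol{\xi_1}=0$,
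\begin{equation}\label{eq:key}
W\cdot\nabla\xi+\nabla q=(\sigma\chi_\delta^2)'\e_1+\partial_xr,
\end{equation}
and
\begin{equation}\label{eq:keyest}
\sup|W|\le C,\qquad\|\nabla W\|^2+\|\nabla\xi\|^2\le\frac C\delta,\qquad\|r\|^2\le C\delta .
\end{equation}
\end{proposition}

The proof is in Sections \ref{sec:W} and \ref{sec:xi}. The rest of this section is heuristic.

\subsection{The sharp scaling: Heuristic}

Suppose that $W$ and $\xi$ have unit size, and horizontal wavelength $\lambda(\rho)$ at distance $\rho$ from the edge of the core. The enstrophy is then about $\int\lambda^{-2}d\rho$. A generic branching pattern leaves an error of size $1/\rho$ in the equation, so that $|r|\sim\lambda/\rho$. By the Cauchy--Schwarz inequality,
\[
\int_\delta^1\frac{d\rho}{\lambda^2}\int_\delta^1\frac{\lambda^2}{\rho^2}\,d\rho\ge(\log\delta^{-1})^2,
\]
whereas the corresponding product in \eqref{eq:keyest} is bounded. No choice of $\lambda$ avoids this loss.

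If instead $|r|\sim(\lambda/\rho)^2$, we may take $\lambda=\delta^{1-\gamma}\rho^\gamma$. Then
\[
\int_\delta^1\frac{d\rho}{\lambda^2}\lesssim\frac1\delta\quad\text{if }\gamma>\tfrac12,\qquad\int_\delta^1\frac{\lambda^4}{\rho^4}\,d\rho\lesssim\delta\quad\text{if }\gamma<\tfrac34 .
\]
We will double $\lambda$ each time $\rho$ triples, which corresponds to $\gamma=\log2/\log3\approx0.63$.

\subsection{The role of the pressure}

We must therefore solve the inviscid equation exactly at leading order in $\lambda/\rho$. At this order $\xi=\phi\,\omega$, where $\phi$ is a scalar and $\omega(z)$ is the unit vector along the branches. Let $F(z)$ be the vertical flux of $\phi$. The mean flux of momentum is $F\omega$. Its vertical component is balanced by the pressure, so only $F\omega_1$ has to be constant. Consequently $F$ may vary, and it suffices to solve
\begin{equation}\label{eq:source}
W\cdot\nabla\phi=F'(z)\qquad\text{instead of}\qquad W\cdot\nabla\phi=0 .
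\end{equation}
The curvature of the branches creates a further force. Its oscillating part is normal to the branches, and at leading order it is also a gradient.

\section{Construction of the drift $W$}\label{sec:W}

We first build an upright pattern that solves \eqref{eq:source}, and then tilt it. We use the bracket
\[
\{f,g\}:=\partial_zf\,\partial_xg-\partial_xf\,\partial_zg .
\]

\subsection{The layers}

Let $N\ge1$ be the largest integer with $3^N\delta\le\frac18$. For $0\le j\le N+1$ set
\begin{equation}
\ell_j:=3^j\delta,\qquad\lambda_j:=2^j\delta .
\end{equation}
Then $\lambda_j\le\ell_j<1$ and $\ell_{N+1}>\frac18$. We divide the closure of the core into the regions
\[
\Omega_0:=\{0\le\rho\le\ell_0\},\qquad\Omega_j:=\{\ell_{j-1}\le\rho\le\ell_j\}\quad(1\le j\le N),\qquad\Omega_{N+1}:=\{\rho\ge\ell_N\}.
\]
They satisfy
\begin{equation}\label{eq:vol}
|\Omega_j|\le8\ell_j|\Omega| .
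\end{equation}
The line $z=\frac12$, where $\rho$ is not smooth, lies in the interior of $\Omega_{N+1}$.

Let $k_N$ be the smallest element of $\frac{2\pi}L\N$ with $k_N\ge1/\lambda_N$, and put $k_j:=2^{N-j}k_N$ for $0\le j\le N$. Since $1/\lambda_N\ge8\ge2\pi/L$, we have $1\le k_j\lambda_j\le2$.

\subsection{The upright pattern}

Let $A(y,\zeta)$ and $B(y,\zeta)$ be the functions of Proposition \ref{prop:block}. We define $(\Psi,\phi)$ to be zero outside the core, and otherwise as follows.
\begin{enumerate}[label=(\roman*)]
\item On $\Omega_0$, we set $(\Psi,\phi):=\chi_\delta\,\big(k_0^{-1}\cos k_0x,\;4\sin k_0x\big)$.
\item On $\Omega_j$ with $1\le j\le N$, we set
\[
(\Psi,\phi):=\big(k_j^{-1}A(k_jx,\zeta),\;4B(k_jx,\zeta)\big),\qquad\zeta:=\frac{\ell_j-\rho}{\ell_j-\ell_{j-1}} .
\]
\item On $\Omega_{N+1}$, we set $(\Psi,\phi):=\big(k_N^{-1}\cos k_Nx,\;4\sin k_Nx\big)$.
\end{enumerate}
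We also define the flux
\begin{equation}\label{eq:F}
F:=\ol{\Psi\,\partial_x\phi}=-\ol{\phi\,\partial_x\Psi}.
\end{equation}

\begin{lemma}\label{lem:upright}
The functions $\Psi$ and $\phi$ are smooth and compactly supported in the core. Moreover $\Psi$ is even in $x$, $\phi$ is odd in $x$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\{\Psi,\phi\}=F'$.
\item $F\ge2$ on $\{\rho\ge\delta\}$. On $\{\rho\le\delta\}$ and in a neighborhood of $\{\rho=\delta\}$, we have $F=2\chi_\delta^2$.
\item On $\Omega_j$, the functions $\Psi$ and $\phi$ have a common period in $x$ of at most $2\pi\lambda_j$, and for $m,n\le3$,
\begin{equation}\label{eq:symbol}
\lambda_j^{-1}|\partial_x^m\partial_z^n\Psi|+|\partial_x^m\partial_z^n\phi|\le C\lambda_j^{-m}\ell_j^{-n},\qquad|F^{(n)}|\le C\ell_j^{-n}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:block}(iv) and the relation $k_{j-1}=2k_j$, near each interface $\{\rho=\ell_j\}$ with $0\le j\le N$ the two adjacent definitions both equal $(k_j^{-1}\cos k_jx,\,4\sin k_jx)$. This gives smoothness. The support and the parities are clear from the definition.

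The bracket $\{\Psi,\phi\}$ equals $4\chi_\delta\chi_\delta'$ on $\Omega_0$ and vanishes on $\Omega_{N+1}$. On the remaining layers it equals
\[
4\,\frac{d\zeta}{dz}\,\big(\partial_\zeta A\,\partial_yB-\partial_yA\,\partial_\zeta B\big).
\]
By Proposition \ref{prop:block}(ii), it is independent of $x$ in every case. It therefore equals its average, which is $\ol{\partial_z\Psi\,\partial_x\phi}+\ol{\Psi\,\partial_x\partial_z\phi}=F'$. This proves (a).

On $\Omega_j$ with $1\le j\le N$ we have $F=\frac4{2\pi}\int_0^{2\pi}A\,\partial_yB\,dy\ge2$, by Proposition \ref{prop:block}(iii). The other statements in (b) follow from the explicit formulas. Finally, (c) follows from the chain rule, because $A$, $B$ and $\chi$ are fixed smooth functions.
\end{proof}

\subsection{The tilt}

Let $\widetilde F:=F$ on $\{\rho\ge\delta\}$ and $\widetilde F:=2$ elsewhere. By Lemma \ref{lem:upright}(b), this function is smooth and $\widetilde F\ge2$. We define a unit vector $\omega(z)$ and a slope $s(z)$ by
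\begin{equation}\label{eq:omega}
\omega_1:=\frac{\sigma}{\widetilde F}\in\Big[-\frac12,\frac12\Big],\qquad\omega_2:=\sqrt{1-\omega_1^2},\qquad s:=-\frac{\omega_1}{\omega_2}.
\end{equation}
Then
\begin{equation}\label{eq:omegaid}
F\omega_1=\sigma\chi_\delta^2,\qquad\omega'=\omega_1'\,(1,s),
\end{equation}
where the second identity comes from $\omega\cdot\omega'=0$. Since $|\sigma'|\le2$ and $\ell_j<1$, estimate \eqref{eq:symbol} gives
\begin{equation}\label{eq:omegaest}
|\omega^{(n)}|+|s^{(n)}|\le C\ell_j^{-n}\qquad\text{on }\Omega_j,\quad n\le3 .
\end{equation}

For a function $g$ on $\Omega$, we write
\[
g^\sharp(x,z):=g\Big(x+\int_0^zs,\;z\Big).
\]
This operation preserves products, horizontal averages and the regions $\Omega_j$. It commutes with $\partial_x$, and
\begin{equation}\label{eq:grad}
\nabla g^\sharp=\big(\partial_xg\,(1,s)+\partial_zg\,\e_2\big)^\sharp .
\end{equation}
The drift is
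\begin{equation}\label{eq:W}
W:=(\partial_z,-\partial_x)\Psi^\sharp=\big(\partial_z\Psi+s\,\partial_x\Psi,\;-\partial_x\Psi\big)^\sharp .
\end{equation}
It is divergence-free. Combining \eqref{eq:grad} and \eqref{eq:W}, we find
\begin{equation}\label{eq:transport}
W\cdot\nabla g^\sharp=\{\Psi,g\}^\sharp\qquad\text{for every smooth }g .
\end{equation}

\section{Construction of the test field $\xi$}\label{sec:xi}

\subsection{The inviscid equation}

Since $\phi$ is odd in $x$, we may define $\psi:=\omega_2\,\partial_x^{-1}\phi$. This function is even in $x$ and has zero horizontal average. We set
\begin{equation}\label{eq:xi}
\xi:=(-\partial_z,\partial_x)\psi^\sharp=\big(\phi\,\omega-\partial_z\psi\,\e_1\big)^\sharp,
\end{equation}
where we used \eqref{eq:grad}, $\partial_x\psi=\omega_2\phi$ and $-s\omega_2=\omega_1$. Thus $\dv\xi=0$ and $\ol{\xi_1}=0$. By \eqref{eq:transport} and Lemma \ref{lem:upright}(a),
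\begin{align}
W\cdot\nabla\xi&=\big(F'\omega-\phi\,\partial_x\Psi\,\omega'-\{\Psi,\partial_z\psi\}\,\e_1\big)^\sharp\notag\\
&=(F\omega)'-\big((\phi\,\partial_x\Psi+F)\,\omega'+\{\Psi,\partial_z\psi\}\,\e_1\big)^\sharp.\label{eq:Wxi}
\end{align}
By \eqref{eq:F}, the function $\phi\,\partial_x\Psi+F$ has zero horizontal average. We define
\[
Q:=\omega_1'\,\partial_x^{-1}(\phi\,\partial_x\Psi+F),\qquad q:=Q^\sharp-F\omega_2 .
\]
From \eqref{eq:grad} and the second identity in \eqref{eq:omegaid},
\[
\nabla q=\big((\phi\,\partial_x\Psi+F)\,\omega'+\partial_zQ\,\e_2\big)^\sharp-(F\omega_2)'\e_2 .
\]
Adding this to \eqref{eq:Wxi} gives
\begin{equation}\label{eq:resid}
W\cdot\nabla\xi+\nabla q=(F\omega_1)'\e_1+G^\sharp,\qquad G:=\big(-\{\Psi,\partial_z\psi\},\;\partial_zQ\big).
\end{equation}
The first component of $G$ is odd in $x$, since $\Psi$ and $\psi$ are even. The second has zero average, since $\ol Q=0$. We may therefore set
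\[
r:=(\partial_x^{-1}G)^\sharp .
\]
Now \eqref{eq:key} follows from \eqref{eq:resid} and the first identity in \eqref{eq:omegaid}. All of $W,\xi,q,r$ vanish where $\rho\le\delta/3$, so they are compactly supported in the core.

\subsection{The estimates: proof of Proposition \ref{prop:key}}

It remains to prove \eqref{eq:keyest}. We work on $\Omega_j$. By \eqref{eq:prim}, \eqref{eq:symbol} and \eqref{eq:omegaest}, we have
\[
|\partial_x^m\partial_z^n\psi|\le C\lambda_j^{1-m}\ell_j^{-n}\quad(m,n\le2),\qquad|\partial_zQ|\le C\lambda_j\ell_j^{-2}.
\]
Since $\lambda_j\le\ell_j$, formulas \eqref{eq:grad}, \eqref{eq:W} and \eqref{eq:xi} give
\[
|W|+|\xi|\le C,\qquad|\nabla W|+|\nabla\xi|\le C\lambda_j^{-1}.
\]
Moreover
\[
|\{\Psi,\partial_z\psi\}|\le|\partial_z\Psi|\,|\partial_x\partial_z\psi|+|\partial_x\Psi|\,|\partial_z^2\psi|\le C\lambda_j\ell_j^{-2}.
\]
Hence $|G|\le C\lambda_j\ell_j^{-2}$, and \eqref{eq:prim} yields the second-order bound
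\[
|r|\le C(\lambda_j/\ell_j)^2 .
\]
Summing over the regions with the help of \eqref{eq:vol}, we obtain
\[
\|\nabla W\|^2+\|\nabla\xi\|^2\le C\sum_{j=0}^{N+1}\frac{\ell_j}{\lambda_j^2}=\frac C\delta\sum_{j=0}^{N+1}\Big(\frac34\Big)^j,\qquad
\|r\|^2\le C\sum_{j=0}^{N+1}\frac{\lambda_j^4}{\ell_j^3}=C\delta\sum_{j=0}^{N+1}\Big(\frac{16}{27}\Big)^j .
\]
Both sums are bounded independently of $N$. \qed

\section{Proof of Theorems \ref{thm:main}, \ref{thm:opt} and \ref{thm:channel}}\label{sec:proofs}

We place a laminar layer along each wall and stir the core with $W$. The core then offers almost no resistance to the flux of momentum, and the dissipation is set by the thickness of the laminar layers.

\subsection{The laminar layers}

Let $\sigma=1$ or $\sigma=1-2z$. Fix a stress $\kappa$ and an amplitude $a$ with
\begin{equation}\label{eq:param}
12\nu\le\kappa\le a/2,\qquad\text{and set}\qquad\delta:=\nu/a\le\tfrac1{24}.
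\end{equation}
For $h\in[\delta,\frac14]$, let $\eta:=1-\chi(1+\rho/\delta)$. This function is symmetric about $z=\frac12$, equals $1$ for $\rho\le-\delta$, and vanishes for $\rho\ge0$. The integral $\int_0^1\sigma^2\eta\,dz$ is continuous in $h$. For $h=\delta$ it is at most $2\delta\le\nu/\kappa$. For $h=\frac14$ it is at least $\frac14\cdot2(\frac14-\delta)\ge\frac5{48}>\nu/\kappa$. So we can fix $h$ with
\begin{equation}\label{eq:h}
\int_0^1\sigma^2\eta\,dz=\frac\nu\kappa .
\end{equation}
Let $\tau(z)$ be a function with $\nu\tau'=\kappa\sigma\eta$; the additive constant is chosen below. It is constant on the core. Since $0\le\eta-\eta^2\le\frac14$ and $\eta-\eta^2$ vanishes outside a set of measure $2\delta$, \eqref{eq:h} gives
\begin{equation}\label{eq:Dtau}
\kappa-\frac{\kappa^2}a\le\D(\tau\e_1)=\frac{\kappa^2}\nu\int_0^1\sigma^2\eta^2\,dz\le\kappa .
\end{equation}
Let $W$ be given by Proposition \ref{prop:key} for these $h,\delta,\sigma$. Then
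\begin{equation}\label{eq:DW}
\sup|aW|\le Ca,\qquad\D(aW)\le C\nu a^2/\delta=Ca^3 .
\end{equation}

\begin{lemma}\label{lem:core}
Let $b=\mu(z)\e_1+aW$, where $\mu$ is smooth and vanishes on the core. Let $v\in\V$ solve \eqref{eq:weak} with $g=\kappa\sigma(1-\eta)$. Then $u=\tau\e_1+v$ is a weak solution of
\begin{equation}\label{eq:steady}
b\cdot\nabla u+\nabla p=\nu\Delta u-\kappa\sigma'\e_1,\qquad\dv u=0,
\end{equation}
and
\begin{equation}\label{eq:Dv}
\D(v)\le C\kappa^2/a .
\end{equation}
\end{lemma}

\begin{proof}
The supports of $W$ and $\tau'$ are disjoint, so $b\cdot\nabla(\tau\e_1)=0$. For $w\in\V$ we have
\[
-\kappa\av{\sigma'w_1}-\nu\av{\tau'\partial_zw_1}=\kappa\av{\sigma(1-\eta)\,\partial_zw_1}.
\]
Hence \eqref{eq:weak} is the weak form of \eqref{eq:steady}.

Since $\xi$ is supported in the core, $b\cdot\nabla(\kappa\xi/a)=\kappa W\cdot\nabla\xi$. By \eqref{eq:key}, Lemma \ref{lem:dual} applies to the test field $\kappa\xi/a$ with $\Sigma=\kappa\sigma\chi_\delta^2$. The functions $1-\eta$ and $\chi_\delta^2$ take values in $[0,1]$ and agree for $|\rho|\ge\delta$, so $\|g-\Sigma\|\le2\kappa\sqrt\delta$. Using $\nu/a=\delta$ and \eqref{eq:keyest}, we obtain
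\[
\nu\|\nabla v\|\le\kappa\big(2\sqrt\delta+\|r\|+\delta\|\nabla\xi\|\big)\le C\kappa\sqrt\delta .
\]
Therefore $\D(v)\le C\kappa^2\delta/\nu=C\kappa^2/a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $\sigma=1$, and normalize $\tau$ to vanish on the core. By \eqref{eq:h} and the symmetry of $\eta$, the function $\tau$ increases from $\tau(0)=-\frac12$ to $\tau(1)=\frac12$. So the field $u$ of Lemma \ref{lem:core} is a steady solution of \eqref{PV} with drift $b$. Since $\av{\partial_zv_1}=0$, identity \eqref{eq:energy} gives
\[
\nu\av{\tau'\partial_zv_1}=\kappa\av{\eta\,\partial_zv_1}=-\kappa\av{(1-\eta)\,\partial_zv_1}=-\D(v).
\]
Expanding the square, we get $\D(u)=\D(\tau\e_1)-\D(v)$. By \eqref{eq:Dtau} and \eqref{eq:Dv}, for any admissible $\mu$,
\begin{equation}\label{eq:Du}
\kappa-C\kappa^2/a\le\D(u)\le\kappa .
\end{equation}

Now choose $\kappa=\eps$, $a=\eps^{1/2}$ and $\mu=\tau$. Condition \eqref{eq:param} holds if $\eps_0\le\frac14$. The drift
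\[
U:=\tau\e_1+aW
\]
has the required boundary values. Its two terms have disjoint supports, so $|U|\le\frac12$ when $\eps_0$ is small, and $\D(U)=\D(\tau\e_1)+\D(aW)$. Also $u-U=v-aW$. Since $\kappa^2/a=a^3=\eps^{3/2}$, estimate \eqref{eq:main} follows from \eqref{eq:Dtau}, \eqref{eq:DW}, \eqref{eq:Dv} and \eqref{eq:Du}. As noted in the introduction, it then holds for every solution of \eqref{PV}. \qed

\subsection{Proof of Theorem \ref{thm:opt}}

\textbf{Step 1: the lower bound.}
Let $C_1\ge1$ be larger than the constants in \eqref{eq:DW} and \eqref{eq:Du}, and set
\[
a:=(E/C_1)^{1/3},\qquad\kappa:=\frac a{2C_1}.
\]
If $12\nu\le\kappa$, we use the construction above with $\mu=0$. The drift $U=aW$ is compactly supported, $\D(U)\le E$, and $\D(u)\ge\kappa/2\ge(\kappa+12\nu)/4$. If $12\nu>\kappa$, we take $U=0$, for which $\D(u)=\nu\ge(\kappa+12\nu)/24$. In both cases $\D(u)\ge c(\nu+E^{1/3})$.

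\medskip

\noindent\textbf{Step 2: the upper bound.}
We follow \cite{DC92}. Let $U$ be any drift with $\D(U)\le E$, and let $0<\ell\le\frac12$. In this step $\tau$ denotes the piecewise affine function with $\tau(0)=-\frac12$, $\tau(1)=\frac12$ and $\tau=0$ on $[\ell,1-\ell]$. Thus $\|\tau'\|^2=1/(2\ell)$. The field $v=u-\tau\e_1$ satisfies
\[
\frac12\frac d{dt}\|v\|^2+\nu\|\nabla v\|^2=-\nu\av{\tau'\partial_zv_1}-\av{\tau'U_2v_1}.
\]
Both $U_2$ and $v_1$ vanish on the walls. The Poincar\'e inequality in the two layers of thickness $\ell$ gives $|\av{\tau'U_2v_1}|\le\frac\ell2\|\nabla U\|\,\|\nabla v\|$. By Young's inequality,
\[
\frac d{dt}\|v\|^2+\nu\|\nabla v\|^2\le\frac\nu\ell+\frac{\ell^2}{2\nu}\|\nabla U\|^2 .
\]
Averaging in time, we get $\D(v)\le\nu/\ell+\ell^2E/(2\nu^2)$, and hence
\[
\D(u)\le2\D(\tau\e_1)+2\D(v)\le\frac{3\nu}\ell+\frac{\ell^2E}{\nu^2}.
\]
The choice $\ell=\min\{\frac12,\nu E^{-1/3}\}$ gives $\D(u)\le6\nu+4E^{1/3}$. \qed

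\subsection{Proof of Theorem \ref{thm:channel}}

Take $\sigma=1-2z$, $\kappa=\eps$ and $a=\eps^{1/2}$, so that the force in \eqref{eq:steady} is $2\eps\e_1$. Normalize $\tau$ by $\tau(0)=0$. By symmetry $\tau(1)=0$ and $0\le\tau\le V$, where $V$ is the value of $\tau$ on the core. Since $\sigma\ge\frac12$ on $[0,h]$, identity \eqref{eq:h} gives
\[
V=\frac\kappa\nu\int_0^{h}\sigma\eta\,dz\le\frac{2\kappa}\nu\int_0^{h}\sigma^2\eta\,dz=1 .
\]
Apply Lemma \ref{lem:core} with $\mu=\tau-V$, and set
\[
U(t,x,z):=\tau\e_1+aW(x-Vt,z),\qquad u(t,x,z):=\tau\e_1+v(x-Vt,z).
\]
In the variable $x-Vt$, the operator $\partial_t+U\cdot\nabla$ acts on $u$ as $b\cdot\nabla$. So $u$ solves the forced equation with drift $U$. Both fields vanish on the walls, and $|U|\le2$ when $\eps_0$ is small. The bounds on $\D(U)$ and $\D(u-U)$ follow as in the proof of Theorem \ref{thm:main}.

To estimate $\D(u)$, we take $w=\tau\e_1\in\V$ in \eqref{eq:weak}. The advection term vanishes because $b\cdot\nabla(\tau\e_1)=0$. Hence, by \eqref{eq:h},
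\[
\nu\av{\tau'\partial_zv_1}=\frac{\kappa^2}\nu\int_0^1\sigma^2\eta(1-\eta)\,dz=\kappa-\D(\tau\e_1).
\]
Therefore $\D(u)=2\kappa-\D(\tau\e_1)+\D(v)=\eps+O(\eps^{3/2})$, by \eqref{eq:Dtau} and \eqref{eq:Dv}. Finally, testing \eqref{eq:steady} with $u$ gives $\D(u)=2\eps\av{u_1}$, so $\av{u_1}=\frac12+O(\eps^{1/2})$. Every other solution converges to this one in $L^2$. \qed

\section{Building block}\label{sec:block}

The building block halves the wavelength of the pair $(\Psi,\phi)$ while keeping its bracket independent of $x$. Throughout this section $\T=\R/2\pi\mathbb Z$.

\begin{proposition}\label{prop:block}
There are smooth functions $A,B:\T\times[0,1]\to\R$, of the variables $(y,\zeta)$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $A$ is even in $y$ and $B$ is odd in $y$.
\item $\partial_\zeta A\,\partial_yB-\partial_yA\,\partial_\zeta B$ is independent of $y$.
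\item $\frac1{2\pi}\int_0^{2\pi}A\,\partial_yB\,dy\ge\frac12$ for every $\zeta$.
\item $(A,B)=(\cos y,\sin y)$ near $\zeta=0$, and $(A,B)=(\frac12\cos2y,\sin2y)$ near $\zeta=1$.
\end{enumerate}
\end{proposition}

We regard $y\mapsto(A,B)$ as a closed curve moving with $\zeta$. In Step 1 we join the two curves in (iv) by four explicit motions, in each of which the Jacobian is a function of time multiplied by a positive weight. In Step 2 we remove the weight by reparametrizing the curves.

\medskip

\noindent\textbf{Step 1. Four motions of a closed curve.}
For a family of curves $(X,Y)(\vartheta,t)$, with $\vartheta\in\T$ and $t\in[0,1]$, we write
\[
J:=\partial_tX\,\partial_\vartheta Y-\partial_\vartheta X\,\partial_tY,\qquad\mathcal A:=\frac1{2\pi}\int_0^{2\pi}X\,\partial_\vartheta Y\,d\vartheta .
\]
The first three motions have the form $X+iY=\alpha(t)e^{i\vartheta}+\beta(t)e^{2i\vartheta}$ with $\alpha,\beta$ real. For these,
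\begin{equation}\label{eq:J}
J=\alpha\alpha'+2\beta\beta'+(2\alpha'\beta+\alpha\beta')\cos\vartheta,\qquad\mathcal A=\tfrac12\alpha^2+\beta^2 .
\end{equation}

\begin{enumerate}[label=(M\arabic*)]
\item Let $(\alpha,\beta)=(1+3t,\;t)$, which runs from $(1,0)$ to $(4,1)$. Then
\[
J=3+11t+(1+9t)\cos\vartheta\ge2 .
\]

\item Let $\alpha=4-2t$ and $\beta=16/\alpha^2$, so that $(\alpha,\beta)$ runs from $(4,1)$ to $(2,4)$. Since $\alpha^2\beta$ is constant, the coefficient of $\cos\vartheta$ in \eqref{eq:J} vanishes, and $J$ is independent of $\vartheta$. This is the cardioid solution of \cite{Pol,Gal}. The curve has a cusp when $\alpha=2\beta$ and an inner loop afterwards, but the functions $X$ and $Y$ remain smooth.

\item Let $(\alpha,\beta)=(2-2t,\;4-\frac52t)$, which runs from $(2,4)$ to $(0,\frac32)$. Then
\[
J=-\big(24-\tfrac{33}2t\big)-(21-15t)\cos\vartheta\le-\tfrac32 .
\]

\item Let $X=(\frac32-t)\cos2\vartheta$ and $Y=\frac12(3-t)\sin2\vartheta$. Then
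\[
J=-(3-t)\cos^22\vartheta-\big(\tfrac32-t\big)\sin^22\vartheta\le-\tfrac12,\qquad\mathcal A=\tfrac12\big(\tfrac32-t\big)(3-t).
\]
\end{enumerate}

Each motion starts where the previous one ends. The first starts at $(\cos\vartheta,\sin\vartheta)$ and the last ends at $(\frac12\cos2\vartheta,\sin2\vartheta)$. In all four, $X$ is even in $\vartheta$, $Y$ is odd in $\vartheta$, and $\mathcal A\ge\frac12$. Moreover, in the $n$-th motion we can write
\begin{equation}\label{eq:factor}
J=f_n(t)\,m_n(\vartheta,t),
\end{equation}
where $m_n$ is smooth, positive and even in $\vartheta$, with average $1$ over $\T$. Indeed, let $f_n$ be the average of $J$ over $\T$. We take $m_2=1$, and $m_n=J/f_n$ for $n\ne2$, where $J$ does not vanish.

\medskip

\noindent\textbf{Step 2. Concatenation and reparametrization.}
Divide $[0,1]$ into nine consecutive intervals $I_1,\dots,I_9$ of equal length. We define $(X,Y,m)(\vartheta,\zeta)$ as follows.

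On $I_{2n}$, for $1\le n\le4$, let $t_n(\zeta)$ pass smoothly from $0$ to $1$ and be constant near the endpoints. We let $(X,Y)$ be the $n$-th motion and $m$ be $m_n$, both evaluated at $t=t_n(\zeta)$.

On the odd intervals we keep $(X,Y)$ frozen at the curve prescribed by the neighboring motions. We let $m$ pass from its value at the left endpoint to its value at the right endpoint by a smooth convex interpolation that is constant near the endpoints. At $\zeta=0$ and $\zeta=1$ we prescribe $m=1$.

The functions $X,Y,m$ are smooth on $\T\times[0,1]$, and $m$ is positive and even, with average $1$. By \eqref{eq:factor},
\begin{equation}\label{eq:Jglobal}
\partial_\zeta X\,\partial_\vartheta Y-\partial_\vartheta X\,\partial_\zeta Y=f(\zeta)\,m(\vartheta,\zeta),
\end{equation}
where $f=t_n'\,f_n(t_n)$ on $I_{2n}$, and $f=0$ on the odd intervals. Now set
\[
y(\vartheta,\zeta):=\int_0^\vartheta m(\vartheta',\zeta)\,d\vartheta' .
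\]
The map $(\vartheta,\zeta)\mapsto(y,\zeta)$ is a diffeomorphism of $\T\times[0,1]$ with Jacobian $m$. It is the identity near $\zeta=0$ and $\zeta=1$, and $y$ is odd in $\vartheta$. We define $A$ and $B$ by
\[
(A,B)\big(y(\vartheta,\zeta),\zeta\big):=(X,Y)(\vartheta,\zeta).
\]
Properties (i) and (iv) are immediate. The integral in (iii) does not depend on the parametrization of the curve, so it equals $\mathcal A\ge\frac12$. Finally, the chain rule and \eqref{eq:Jglobal} give
\[
\big(\partial_\zeta A\,\partial_yB-\partial_yA\,\partial_\zeta B\big)\,m=f(\zeta)\,m,
\]
which is (ii). \qed

\end{document}
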